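\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\E{\mathbb{E}}
\def\Pr{\mathbb{P}}
\def\Lop{\mathrm{L}}
\def\drm{\mathrm{d}}
\def\ue{\mathrm{e}}
\def\ui{\mathrm{i}}
\def\klow{\kappa_{\mathrm{low}}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the Optimal Sampling of Processes Driven by Periodic L\'evy Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the solution of $\Lop s=w$ can be reconstructed from $n$ measurements, where $w$ is a L\'evy white noise on the $d$-dimensional torus and $\Lop$ has order $\gamma>d/2$. For every L\'evy noise, the optimal exponent of the $L_2$ error from $n$ Fourier coefficients is $\gamma/d+1/\beta-1$, where $\beta$ is the Blumenthal--Getoor index. One explicit ordering of the frequencies is optimal for all noises and all operators. For $\alpha$-stable and related noises, it gives an error of exact order $n^{-(\gamma/d+1/\alpha-1)}$, with no logarithmic factor, and no adaptive choice of $n$ linear measurements does better. For $1\le\alpha<2$, the $n$ lowest frequencies already give the optimal exponent if and only if $2\gamma+\alpha\ge d+2$. Sparse processes can thus be acquired at the rate of their best $n$-term wavelet approximation, often from ordinary low-pass samples.
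\end{abstract}

\section{Introduction}

In the innovation model of Unser and Tafti \cite{UT}, a signal or an image is a solution of $\Lop s=w$, where $w$ is a L\'evy white noise. The non-Gaussian solutions are called sparse processes. Fageot, Unser and Ward \cite{FUW17} began to quantify this sparsity by measuring the Besov regularity of $w$ on the torus $\T^d$. Their estimates were extended and sharpened in \cite{FFU,AF}, and they led to the compressibility theorem of \cite{FUW20}. If $\Lop$ has order $\gamma>d/2$, the $L_2$ error of the best $n$-term wavelet approximation of $s$ decays with the exponent
\begin{equation}\label{eq:kappa}
\kappa(\beta)=\frac{\gamma}{d}+\frac1\beta-1 ,
\end{equation}
provided that the Blumenthal--Getoor index $\beta\in[0,2]$ of the noise coincides with its lower counterpart. Gaussian processes have the smallest exponent, $\kappa(2)$.

A best $n$-term approximation is chosen after all the coefficients have been inspected. An imaging device delivers only $n$ numbers, often Fourier coefficients, and the innovation model is then used to reconstruct what has not been observed \cite{BKNU}. The question behind the model is therefore whether a sparse process can be \emph{acquired} at the rate at which it can be \emph{compressed}, and from which measurements. We give three answers.
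\begin{enumerate}
\item For \emph{every} L\'evy noise, the optimal exponent for reconstruction from $n$ Fourier coefficients is $\kappa(\beta)$. A single explicit enumeration of $\Z^d$ is optimal for all noises and operators (Theorems \ref{thm:upper} and \ref{thm:fourier}, Corollary \ref{cor:exponent}).
\item For $\alpha$-stable noises, and for all noises with comparable small jumps, this enumeration gives an error of order $n^{-\kappa(\alpha)}$. Up to a constant factor, this cannot be improved by any $n$ linear measurements, even adaptive ones, with any reconstruction (Theorem \ref{thm:adaptive}, Corollary \ref{cor:order}).
\item For these noises and $1\le\alpha<2$, the $n$ \emph{lowest} frequencies have the optimal exponent exactly when $2\gamma+\alpha\ge d+2$. We also find their exponent below this threshold, and for all $\alpha<2$ in the case of L\'evy processes (Theorem \ref{thm:low}).
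\end{enumerate}
The third statement is perhaps the least expected. From its $n$ lowest Fourier coefficients, an $\alpha$-stable L\'evy process with $1<\alpha<2$ can be recovered with error $n^{-1/\alpha}$. The truncated Fourier series has error $n^{-1/2}$.

To our knowledge, the optimal sampling rate of L\'evy-driven processes has not been determined before. Bayesian estimators from samples are studied in \cite{AKBU}. Compressed sensing gives worst-case bounds over smoothness classes. Adcock, Brugiapaglia and King-Roskamp \cite{ABK} treat piecewise H\"older functions, and Siegel \cite{Siegel} treats Besov balls. Their Fourier schemes use random multilevel patterns, tuned to the smoothness, and lose logarithmic factors. Combined with the known Besov regularity, the bounds of \cite{Siegel} give the positive half of the first statement when $1\le\beta<2$ and $\kappa(\beta)>1/2$. Worst-case results give no lower bound for a particular process, and on Besov balls the lowest frequencies do no better than linear approximation.

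Finite sums of Dirac impulses can be recovered from low frequencies. This goes back to Prony and underlies sampling at a finite rate of innovation \cite{VMB} and super-resolution \cite{Donoho,CFG}. The stability of this recovery, with or without separation of the impulses, is analyzed in \cite{DN,BGY,CKPS,Zhang}. In our setting the impulses are typically infinite in number and dense, and their amplitudes need not be summable.

We borrow several ideas from these works and from related ones: multilevel sampling, windowed Fourier data \cite{ASB}, Prony's annihilating filters, and the location of an impulse digit by digit, as in sparse Fourier algorithms \cite{GGIMS}. The Gaussian argument in Lemma \ref{lem:gauss} is classical \cite{TWW}. The probabilistic observation that drives our upper bounds is that a window of width $n^{-1/d}$ may contain huge jumps, but what remains after a \emph{fixed} number of them are removed is small in mean square. This is why no logarithm appears. The lower bound for general noises uses a different mechanism, based on B\'ezout's theorem and the Mahler measure.

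Section \ref{sec:found} sets up the processes and the sampling schemes. In Section \ref{sec:predict}, we construct a predictor for unobserved Fourier coefficients. Section \ref{sec:main} contains the main theorems, and Section \ref{sec:disc} discusses them and what remains open.

\section{Mathematical Foundations}\label{sec:found}

We write $\T^d=\R^d/\Z^d$, $e_k(x)=\ue^{2\pi\ui k\cdot x}$ and $\widehat u(k)=\ip{u}{e_{-k}}$. On vectors, $|\cdot|$ is the maximum norm, and $|\cdot|_1$ and $|\cdot|_2$ are the $\ell_1$ and $\ell_2$ norms. The Sobolev norms are given by $\norm{u}_{H^\tau}^2=\sum_k(1+|k|)^{2\tau}|\widehat u(k)|^2$. The constants $c,C>0$ may change from line to line. They never depend on the number of samples or on the scale.

\subsection{Periodic L\'evy White Noises}

A L\'evy white noise with triplet $(\mu,\sigma^2,\nu)$ is a real random distribution $w$ on $\T^d$ such that, for smooth real $\varphi$,
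\[
\log\E\,\ue^{\ui\ip{w}{\varphi}}=\int_{\T^d}\Big(\ui\mu\varphi(x)-\frac{\sigma^2}{2}\varphi(x)^2+\int\big(\ue^{\ui a\varphi(x)}-1-\ui a\varphi(x)1_{|a|\le1}\big)\nu(\drm a)\Big)\drm x .
\]
It lies almost surely in $H^{\tau}$ for every $\tau<-d/2$ \cite{FUW17}. The size of its small jumps is measured by
\[
h(t)=\frac{\sigma^2}{t^2}+\int\min\Big(1,\frac{a^2}{t^2}\Big)\nu(\drm a),\qquad t>0 .
\]

Our statements depend only on the law of $w$, so we may use any decomposition that matches its characteristic functional. If $\nu_1\le\nu$ is a finite measure, then $w$ is the sum of a L\'evy noise and an independent compound Poisson noise $\sum_ja_j\delta_{x_j}$, where $(x_j,a_j)$ is a Poisson process with intensity $\drm x\,\nu_1(\drm a)$. In particular, for $\eta>0$,
\begin{equation}\label{eq:LI}
w=c_\eta+w_\eta+\sum_{|a_j|>\eta}a_j\delta_{x_j},\qquad \E|\ip{w_\eta}{\varphi}|^2\le\eta^2h(\eta)\norm{\varphi}_2^2 .
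\end{equation}
Here $c_\eta$ is a constant function, and $w_\eta$ is centered and independent of the finite sum.

\begin{definition}
Let $0<\alpha\le2$. The noise satisfies $(U_\alpha)$ if $\sup_{t\le1}t^\alpha h(t)<\infty$. For $\alpha<2$, it satisfies $(L_\alpha)$ if $\nu(\drm a)\ge c|a|^{-1-\alpha}\drm a$ on an interval $(0,t_0)$ or $(-t_0,0)$. It satisfies $(L_2)$ if $\sigma>0$. It is \emph{stable-like of index $\alpha$} if it satisfies both $(U_\alpha)$ and $(L_\alpha)$. Its \emph{Blumenthal--Getoor index} $\beta$ is the infimum of the $\alpha$ for which $(U_\alpha)$ holds.
\end{definition}

Every noise satisfies $(U_2)$. We have $\beta=2$ if $\sigma>0$, and otherwise $\beta=\inf\{p>0:\int_{|a|\le1}|a|^p\nu(\drm a)<\infty\}$. Stable noises, symmetric or not, are stable-like. So are tempered stable noises, normal inverse Gaussian noises, and all noises with a Gaussian part. Gamma, Laplace and compound Poisson noises have $\beta=0$.

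\subsection{Sparse Processes and Sampling Schemes}

Throughout, $\Lop$ is a real Fourier multiplier whose symbol satisfies
\[
c(1+|k|)^\gamma\le|\widehat L(k)|\le C(1+|k|)^\gamma,\qquad \theta:=\gamma-d/2>0 .
\]
We set $s=\Lop^{-1}w$, which belongs to $L_2(\T^d)$ almost surely. Observing $\widehat s(k)$ is equivalent to observing $\widehat w(k)$, and $\norm{s-\tilde s}_2\asymp\norm{w-\Lop\tilde s}_{H^{-\gamma}}$. An example is $d=\gamma=1$, with $\Lop$ the derivative and $\widehat L(0)$ changed to $1$. Then $s(x)=X_x-xX_1$ up to an additive constant, where $X$ is a L\'evy process. We use \eqref{eq:kappa} with $\kappa(0)=\infty$, and note that $\kappa(\alpha)=\theta/d+1/\alpha-1/2$.

\begin{definition}
A \emph{Fourier scheme} of size $n$ observes $\widehat s$ on a fixed set of at most $n$ frequencies. It is \emph{low-pass} if this set is $\{|k|\le N\}$, with $n=(2N+1)^d$. An \emph{adaptive scheme} of size $n$ observes $\ip{s}{\varphi_1},\dots,\ip{s}{\varphi_n}$, where each real $\varphi_j\in L_2(\T^d)$ is a Borel function of the previous observations. In all cases, the reconstruction $\tilde s\in L_2(\T^d)$ is an arbitrary Borel function of the observations.

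A sequence of schemes \emph{attains the exponent} $\kappa$ if $n^\kappa\norm{s-\tilde s_n}_2$ is bounded in probability. The \emph{optimal exponent} of a class of schemes is the supremum of the exponents attained in it.
\end{definition}

Schemes may depend on $\Lop$ and on the law of $w$. Taking real parts, we may assume that $\tilde s$ is real. A Fourier scheme of size $n$ is an adaptive scheme of size $2n$.

In the upper bounds, we can replace $(U_\alpha)$ by the stronger assumption
\begin{equation}\label{eq:global}
\int a^2\nu(\drm a)<\infty\quad\text{and}\quad h(t)\le Ct^{-\alpha}\ \text{ for all }t>0 .
\end{equation}
Indeed, $(U_\alpha)$ and the first condition imply the second. Deleting the jumps with $|a|>a_0$ gives a noise that satisfies \eqref{eq:global}, and that differs from $w$ with probability at most $\nu(|a|>a_0)$. This probability is arbitrarily small, and our schemes will not depend on $a_0$.

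In the lower bounds, we localize the error. For an integer $M\ge1$, the \emph{$M$-cubes} are the $M^d$ cubes $Q$ of side $1/M$ in a regular partition of $\T^d$. Their centers are denoted by $c_Q$.

\begin{lemma}\label{lem:test}
Let $\psi\in C_c^\infty((-1/2,1/2)^d)$ and $\psi_Q=\psi(M(\cdot-c_Q))$. For $f\in L_2(\T^d)$,
\[
\sum_Q|\ip{\Lop f}{\psi_Q}|^2\le CM^{2\theta}\norm{f}_2^2 .
\]
\end{lemma}

\begin{proof}
The supports are disjoint, so $\norm{\sum v_Q\psi_Q}_{H^\tau}\le CM^{\tau-d/2}|v|_2$ for integers $\tau\ge0$. H\"older's inequality on the Fourier side extends this to $\tau=\gamma$. The claim follows by duality.
\end{proof}

\section{Unobserved Frequencies are Predictable}\label{sec:predict}

We predict high-frequency coefficients of $w$ from a few blocks of observed ones. Fix a smooth, real, even function $\chi$, supported in $(-1,1)^d$ and equal to $1$ on $[-1/2,1/2]^d$. For an integer $M\ge1$, define the window $\phi_M=M^{-d}\sum_k\chi(k/M)e_k$. By Poisson summation, for all $r,q>0$,
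\begin{equation}\label{eq:window}
|\phi_M(x)|+\frac{|\nabla\phi_M(x)|}{M}\le C_r\big(1+M\operatorname{dist}(x,0)\big)^{-r},\qquad\int_{\T^d}|\phi_M|^q\le C_qM^{-d}.
\end{equation}
Let $y$ range over the $(2M)^d$ points of the grid $\{y\in\T^d:2My=0\}$, and let $\avg_y$ be the mean over this grid. For $\ell\in\Z^d$, set
\begin{equation}\label{eq:F}
F_y(\ell)=\ip{w}{\phi_M(y-\cdot)\,e_{-M\ell}}=M^{-d}\sum_k\chi(k/M)\,\widehat w(M\ell+k)\,e_k(y).
\end{equation}
The blocks $B_\ell=(M\ell+[-M/2,M/2)^d)\cap\Z^d$ partition $\Z^d$, and
\begin{equation}\label{eq:size}
M|\ell|/2\le|k|\le3M|\ell|/2\qquad(k\in B_\ell,\ \ell\ne0).
\end{equation}

Let $\mathcal E_r$ be the set of exponential sums $\ell\mapsto\sum_{j=1}^rc_je_{-\ell}(z_j)$, with $c_j\in\C$ and $z_j\in\T^d$. Given $m\ge1$ and a finite set $\Xi\subset\Z^d\setminus\{0\}$, choose for each $y$ a sum $\tilde F_y\in\mathcal E_m$ such that
\begin{equation}\label{eq:fit}
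\max_\Xi|F_y-\tilde F_y|\le\inf_{f\in\mathcal E_m}\max_\Xi|F_y-f|+\ue^{-M}.
\end{equation}
Taking the first such sum in a list of those with rational parameters makes the choice Borel. The \emph{$(M,m,\Xi)$-prediction} of $\widehat w$ is
\[
\tilde w(M\ell+k)=M^d\avg_y\tilde F_y(\ell)e_{-k}(y),\qquad k\in B_0,\ \ell\ne0 .
\]
By \eqref{eq:F}, it uses $\widehat w$ only on the set
\[
\Gamma(M,\Xi)=\bigcup_{\ell\in\Xi}\{k:|k-M\ell|<M\},
\]
which has at most $(2M)^d|\Xi|$ elements. The same formula with $F_y$ in place of $\tilde F_y$ returns $\widehat w(M\ell+k)$, because the frequencies in $(-M,M)^d$ are distinct modulo $2M$. Bessel's inequality on the grid therefore gives
\begin{equation}\label{eq:bessel}
\sum_{k\in B_\ell}|\widehat w(k)-\tilde w(k)|^2\le M^{2d}\avg_y|F_y(\ell)-\tilde F_y(\ell)|^2 .
\end{equation}

\begin{proposition}\label{prop:predict}
Assume \eqref{eq:global} and $(m+1)\alpha>2$. Suppose that $\ell=g_1+\dots+g_J\ne0$, with $g_i\in\Z^d$, and that every nonempty subsum with at most $2m$ terms belongs to $\Xi$. Then
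\[
\E\sum_{k\in B_\ell}|\widehat w(k)-\tilde w(k)|^2\le C\,|\Xi|\,J^{4m-2}\,M^{2d-2d/\alpha},
\]
where $C$ does not depend on $M$, $\Xi$, $J$ or $\ell$.
\end{proposition}

The bound depends on the number of terms $g_i$ but not on their size. The proof has a deterministic step and a probabilistic step. The first requires no separation between the points $z_j$.

\begin{lemma}\label{lem:extra}
For $f\in\mathcal E_r$ and $g_1,\dots,g_J\in\Z^d$, we have $|f(g_1+\dots+g_J)|\le(2J-1)^{r-1}D$, where
\[
D=\max\Big\{\Big|f\Big(\sum_{i\in I}g_i\Big)\Big|:\ 1\in I\subset\{1,\dots,J\},\ |I|\le r\Big\}.
\]
\end{lemma}

\begin{proof}
If $r=1$, then $|f|$ is constant. Let $r\ge2$. For $2\le i\le J$, the function $f_i(\ell)=f(\ell+g_i)-e_{-g_i}(z_r)f(\ell)$ belongs to $\mathcal E_{r-1}$. It is bounded by $2D$ on the subsums of $g_1,\dots,g_{i-1}$ that contain $g_1$ and have at most $r-1$ terms. By induction on $r$,
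\[
|f(g_1+\dots+g_i)|-|f(g_1+\dots+g_{i-1})|\le|f_i(g_1+\dots+g_{i-1})|\le2(2J-1)^{r-2}D .
\]
Sum over $i$ and use $|f(g_1)|\le D$.
\end{proof}

For the second step, apply \eqref{eq:LI} with $\eta=M^{-d/\alpha}$. The constant $c_\eta$ does not contribute to \eqref{eq:F} when $\ell\neq0$. Hence
\begin{equation}\label{eq:split}
F_y(\ell)=S_y(\ell)+\sum_jb_j\,e_{-\ell}(Mx_j),\qquad b_j=a_j\phi_M(y-x_j),
\end{equation}
where $S_y$ is the contribution of $w_\eta$. By \eqref{eq:LI}, \eqref{eq:global} and \eqref{eq:window},
\begin{equation}\label{eq:S}
\E|S_y(\ell)|^2\le C\eta^2 .
\end{equation}
For the given $y$, number the jumps so that $|b_1|\ge|b_2|\ge\cdots$, and complete the list with zeros. Set
\[
T_y=\sum_{j>m}|b_j|,\qquad P_y=\prod_j\Big(1+\frac{|b_j|}{\eta}\Big).
\]

\begin{lemma}\label{lem:trim}
Under \eqref{eq:global}, $\E P_y^p\le C_p$ for $0<p<\alpha$. Moreover, $T_y\le(m+1)\,\eta\,P_y^{1/(m+1)}$.
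\end{lemma}

\begin{proof}
The exponential formula for Poisson processes gives
\[
\log\E P_y^p=\int_{\T^d}\int_{|a|>\eta}\Big(\big(1+|a\phi_M(x)|/\eta\big)^p-1\Big)\nu(\drm a)\,\drm x .
\]
We have $(1+u)^p-1\le C(u^p+u^{\min(p,1)})$. For $0<q<\alpha$, the bound $\nu(|a|>t)\le h(t)\le Ct^{-\alpha}$ gives $\int_{|a|>\eta}(|a|/\eta)^q\nu(\drm a)\le C\eta^{-\alpha}=CM^d$. Together with \eqref{eq:window}, this proves the first claim.

For $1\le i\le m+1$, let $\Sigma_i$ be the sum of the $|b_j|$ with $j\equiv i$ modulo $m+1$. By monotonicity, $\Sigma_i\ge\Sigma_{m+1}\ge T_y/(m+1)$. Since $P_y\ge\prod_i(1+\Sigma_i/\eta)$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:predict}]
Let $f_y\in\mathcal E_m$ consist of the terms $j\le m$ of the sum in \eqref{eq:split}, and let
\begin{equation}\label{eq:rho}
\rho_y=\max_\Xi|S_y|+T_y+\ue^{-M}.
\end{equation}
Comparing with $f_y$ in \eqref{eq:fit}, we obtain $\max_\Xi|f_y-\tilde F_y|\le2\rho_y$. Lemma \ref{lem:extra}, applied to $f_y-\tilde F_y\in\mathcal E_{2m}$, gives
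\begin{equation}\label{eq:point}
|f_y(\ell)-\tilde F_y(\ell)|\le2(2J)^{2m-1}\rho_y,\qquad\text{while}\qquad|F_y(\ell)-f_y(\ell)|\le|S_y(\ell)|+T_y .
\end{equation}
Since $2/(m+1)<\alpha$, Lemma \ref{lem:trim} gives $\E T_y^2\le C\eta^2$. With \eqref{eq:S}, it follows that $\E\rho_y^2\le C|\Xi|\eta^2$. We conclude with \eqref{eq:bessel}.
\end{proof}

\section{On the Sampling of Sparse Processes}\label{sec:main}

\subsection{A Universal Sampling Pattern}

\begin{theorem}\label{thm:upper}
There is an explicit enumeration $k_1,k_2,\dots$ of $\Z^d$, depending only on $d$, with the following property. For every $\Lop$ and every noise satisfying $(U_\alpha)$, there are reconstructions $\tilde s_n$ from $\widehat s(k_1),\dots,\widehat s(k_n)$ that attain the exponent $\kappa(\alpha)$. If, in addition, $\int a^2\nu(\drm a)<\infty$, then
\[
\E\norm{s-\tilde s_n}_2^2\le Cn^{-2\kappa(\alpha)}
\]
for large $n$. The reconstructions depend on the noise only through the choice of an integer $m\ge1$ with $(m+1)\alpha>2$.
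\end{theorem}

\begin{proof}
\textbf{Step 1: the frequencies.} The \emph{weight} of $\ell\in\Z^d$ is the total number of ones in the binary expansions of $|\ell_1|,\dots,|\ell_d|$. Let
\[
\Xi_{i,r}=\{\ell\ne0:\ |\ell|<2^{i^2}\text{ and $\ell$ has weight at most }r\},
\]
so that $|\Xi_{i,r}|\le(2di^2+1)^r$. For $N=2^I$, put $M_i=2^{-i}N$ and
\[
\Omega_N=\{|k|\le N\}\cup\bigcup_{i=1}^I\Gamma\big(M_i,\Xi_{i,\lceil\sqrt i\rceil}\big).
\]
The series $\sum_i2^{-di}(2di^2+1)^{\lceil\sqrt i\rceil}$ converges, so $|\Omega_N|\le C_dN^d$. Also $\Omega_N\subset\Omega_{2N}$, since level $i$ of the first set is contained in level $i+1$ of the second. We enumerate $\Omega_1$, then $\Omega_2\setminus\Omega_1$, then $\Omega_4\setminus\Omega_2$, and so on. It now suffices to assume \eqref{eq:global} and to obtain a mean square error $CN^{-2d\kappa(\alpha)}$ from the samples on $\Omega_N$, for large $N$.

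\textbf{Step 2: the reconstruction.} Let $i_0=4m^2\le I$. For $i_0\le i\le I$, the samples on $\Gamma(M_i,\Xi_{i,2m})$ are available. Put $R_{i_0-1}=N$ and $R_i=2^{i^2-1}M_i$ for $i\ge i_0$. We estimate $\widehat w(k)$
\begin{itemize}
\item by its observed value if $|k|\le N$;
\item by the $(M_i,m,\Xi_{i,2m})$-prediction if $R_{i-1}<|k|\le R_i$, with $i_0\le i\le I$;
\item by $0$ if $|k|>R_I$.
\end{itemize}
Dividing by $\widehat L(k)$ gives the Fourier coefficients of $\tilde s$.

\textbf{Step 3: the error.} A block $B_\ell$ at scale $M_i$ that meets $\{R_{i-1}<|k|\le R_i\}$ satisfies $2R_{i-1}/(3M_i)\le|\ell|<2^{i^2}$. The binary expansions of the coordinates write $\ell$ as a sum of at most $di^2$ vectors of weight one. Every nonempty subsum with at most $2m$ terms lies in $\Xi_{i,2m}$. By Proposition \ref{prop:predict} and \eqref{eq:size}, level $i$ contributes to $\E\norm{s-\tilde s}_2^2$ at most
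\begin{align*}
Ci^{12m}M_i^{2d-2d/\alpha}\sum_{|\ell|\ge2R_{i-1}/(3M_i)}(M_i|\ell|)^{-2\gamma}
&\le Ci^{12m}M_i^{d-2d/\alpha}R_{i-1}^{-2\theta}\\
&=CN^{-2d\kappa(\alpha)}\,i^{12m}\,2^{i(2d/\alpha-d)}\Big(\frac{N}{R_{i-1}}\Big)^{2\theta}.
\end{align*}
Since $R_i/N=2^{i^2-i-1}$, the sum over $i$ is at most $CN^{-2d\kappa(\alpha)}$. Finally, $\E|\widehat w(k)|^2=\sigma^2+\int a^2\nu(\drm a)$ for $k\ne0$. The frequencies beyond $R_I=N^I/2$ therefore contribute at most $CR_I^{-2\theta}$, which decays faster than any power of $N$.
\end{proof}

\subsection{Optimality for Stable-like Noises}

\begin{theorem}\label{thm:adaptive}
Let $w$ satisfy $(L_\alpha)$. There is $c>0$ such that, for large $n$, every adaptive scheme of size $n$ satisfies
\[
\Pr\big(\norm{s-\tilde s}_2\le c\,n^{-\kappa(\alpha)}\big)\le\ue^{-cn}.
\]
\end{theorem}

Together with Theorem \ref{thm:upper}, this identifies the order of the optimal error.

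\begin{corollary}\label{cor:order}
For a stable-like noise of index $\alpha\in(0,2]$, the smallest median error among adaptive schemes of size $n$ has exact order $n^{-\kappa(\alpha)}$. This order is reached by the samples $\widehat s(k_1),\dots,\widehat s(k_n)$.
\end{corollary}

We first isolate a finite family of jumps. Let $K=K(M)=\lfloor2^{-d-1}\exp(-2^{-d})M^d\rfloor$. The \emph{core} of a cube is the concentric cube with half its side length.

\begin{lemma}\label{lem:plant}
Suppose that $\nu\ge M^d\Pi$ for a probability measure $\Pi$. Outside an event of probability at most $\ue^{-c_dM^d}$, we can write $w=w_0+\sum_{i=1}^Ka_i\delta_{x_i}$, with the following property. Given $w_0$ and certain distinct $M$-cubes $Q_1,\dots,Q_K$, the variables $x_i$ and $a_i$ are all independent, $x_i$ is uniform in the core of $Q_i$, and $a_i$ has law $\Pi$.
\end{lemma}

\begin{proof}
Split off a compound Poisson noise with L\'evy measure $M^d\Pi$. Independently of the others, each core contains exactly one of its points with probability $2^{-d}\exp(-2^{-d})$. By Hoeffding's inequality, there are at least $K$ such cores outside an event of the stated probability. Take the first $K$, and put everything else in $w_0$.
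\end{proof}

\begin{lemma}\label{lem:gauss}
Let $u\in\R^K$ have a density bounded by $D^K$ times the standard Gaussian density. Let $\tilde u$ be computed from $n\le K/2$ adaptively chosen linear measurements of $u$. There is $\epsilon>0$, depending only on $D$, such that $\Pr(|u-\tilde u|_2\le\epsilon\sqrt K)\le\ue^{-K}$.
\end{lemma}

\begin{proof}
Suppose first that $u$ is standard Gaussian. By the Gram--Schmidt procedure, replacing a redundant measurement by a new one if necessary, we may assume that the measurement vectors are orthonormal. By induction on $n$, given the observations, the component of $u$ orthogonal to these vectors is standard Gaussian in dimension $K'=K-n\ge K/2$. Bounding its density by $(2\pi)^{-K'/2}$, we see that any ball of radius $\epsilon\sqrt K$ has probability at most
\[
(\ue\epsilon^2K/K')^{K'/2}\le(2\ue\epsilon^2)^{K/4},
\]
provided that $2\ue\epsilon^2\le1$. In the general case, this bound is multiplied by $D^K$. Take $\epsilon$ small.
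\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adaptive}]
Let $\alpha<2$. By symmetry, we may assume that $(L_\alpha)$ holds on $(0,t_0)$. Choose $M\asymp n^{1/d}$ with $K\ge2n$, and let $t=c_1M^{-d/\alpha}$. If $c_1$ is small and $n$ is large, then $\nu\ge M^d\Pi$, where $\Pi$ is uniform on $[t,2t]$. Apply Lemma \ref{lem:plant} and condition on everything except $u=(a_i/t)_{i\le K}$. This vector is uniform on $[1,2]^K$, and the observations are adaptively chosen affine functions of it.

Take $\psi=1$ on $[-1/4,1/4]^d$ in Lemma \ref{lem:test}. Then $\ip{w-w_0}{\psi_{Q_i}}=tu_i$, so the estimates $\tilde u_i=t^{-1}\ip{\Lop\tilde s-w_0}{\psi_{Q_i}}$ satisfy
\[
|u-\tilde u|_2\le Ct^{-1}M^\theta\norm{s-\tilde s}_2 .
\]
Lemma \ref{lem:gauss} applies with $D=\ue^2\sqrt{2\pi}$. With conditional probability at least $1-\ue^{-K}$, the error is thus at least $c\,tM^{-\theta}\sqrt K\asymp n^{-\kappa(\alpha)}$.

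Now let $\alpha=2$. Let $\psi_1,\dots,\psi_K$ be a real orthonormal basis of the trigonometric polynomials with frequencies $|k|\le M$, where now $K=(2M+1)^d\ge2n$ and $K\asymp n$. We can write $w=w_0+\sigma\sum u_i\psi_i$, with $u$ standard Gaussian and independent of $w_0$. The estimates $\tilde u_i=\sigma^{-1}\ip{\Lop\tilde s-w_0}{\psi_i}$ satisfy $|u-\tilde u|_2\le CM^\gamma\norm{s-\tilde s}_2$. Lemma \ref{lem:gauss} gives the lower bound $cM^{d/2-\gamma}\asymp n^{-\kappa(2)}$.
\end{proof}

\subsection{Optimality for General L\'evy Noises}

The previous proof hides information in the amplitudes of the jumps, which is not possible when $\nu$ is discrete. For Fourier schemes, we can use the positions of the jumps instead.

\begin{theorem}\label{thm:fourier}
There are $c>0$ and $M_0$, depending only on $d$ and $\Lop$, with the following property. Suppose that $M\ge M_0$, $t>0$ and $\nu(t<|a|\le2t)\ge2M^d$. Then every Fourier scheme of size $n\le cM^d/\log M$ satisfies
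\[
\Pr\big(\norm{s-\tilde s}_2\ge c\,tM^{d-\gamma}\big)\ge\frac12 .
\]
\end{theorem}

\begin{corollary}\label{cor:exponent}
For every L\'evy white noise, the optimal exponent of Fourier schemes is
\[
\kappa(\beta)=\frac\gamma d+\frac1\beta-1 .
\]
The enumeration of Theorem \ref{thm:upper} attains every smaller exponent.
\end{corollary}

\begin{proof}
Condition $(U_\alpha)$ holds for $\beta<\alpha\le2$ and for $\alpha=2$, so Theorem \ref{thm:upper} gives every exponent below $\kappa(\beta)$. If $\beta=0$, nothing more is needed. If $\sigma>0$, the converse follows from Theorem \ref{thm:adaptive}.

Let $\sigma=0$ and $0<\alpha<\beta$. There are arbitrarily small $t$ with $\nu(t<|a|\le2t)\ge t^{-\alpha}$, since otherwise $\int_{|a|\le1}|a|^p\nu(\drm a)$ would be finite for all $p>\alpha$. For these $t$, apply Theorem \ref{thm:fourier} with $M=\lfloor(t^{-\alpha}/2)^{1/d}\rfloor$ and $n=\lfloor cM^d/\log M\rfloor$. For infinitely many $n$, the error is then at least $c(n\log n)^{-\kappa(\alpha)}$ with probability at least $1/2$. Let $\alpha$ increase to $\beta$.
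\end{proof}

The key to Theorem \ref{thm:fourier} is that $2n$ randomly placed impulses blur any $n$ Fourier coefficients, uniformly in the choice of the frequencies. We use B\'ezout's inequality: a system of $r$ polynomial equations in $\C^r$ has at most as many isolated solutions as the product of the degrees \cite[Section 12.3]{Fulton}.

\begin{lemma}\label{lem:mask}
Let $\pm k_1,\dots,\pm k_n$ be $2n$ distinct nonzero frequencies. Let $u_1,\dots,u_{2n}$ be real numbers with $|u_l|\ge1$, and let $z_1,\dots,z_{2n}$ be independent and uniform on $\T^d$. Define $Y'\in\C^n$ by $Y'_j=\sum_lu_le_{-k_j}(z_l)$. There is an event $\mathcal G$, determined by the $z_l$ and of probability at least $3/4$, such that
\[
\Pr(\mathcal G\cap\{Y'\in B\})\le(2n)^{3n}\operatorname{vol}(B)\qquad\text{for every Borel set }B\subset\C^n .
\]
\end{lemma}

\begin{proof}
Put $k_{-j}=-k_j$ and $V(z)=\det(e_{-k_j}(z_l))$, where $j=\pm1,\dots,\pm n$ and $l=1,\dots,2n$. This is a nonzero trigonometric polynomial on $(\T^d)^{2n}$ with coefficients $\pm1$. Jensen's formula, applied in one variable at a time to pass to the leading coefficient, gives $\E\log|V|\ge0$. Hadamard's inequality gives $|V|\le(2n)^n$. By Markov's inequality for the nonnegative variable $n\log(2n)-\log|V|$, the event $\mathcal G=\{|V|\ge(2n)^{-3n}\}$ has probability at least $3/4$.

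Choose $v\in\Z^d$ such that all $q_j=k_j\cdot v$ are nonzero. We may write $z_l=z_l^0+\tau_lv$, where the $z_l^0\in\T^d$ and $\tau_l\in\T$ are independent and uniform. Fix $z^0$ and consider the map $\tau\mapsto Y'$ from $\T^{2n}$ to $\C^n=\R^{2n}$. Differentiating $Y'_j$ and $Y'_{-j}=\overline{Y'_j}$, we find that the modulus of its Jacobian is
\[
2^{-n}\prod_{l}|u_l|\prod_{j=1}^n(2\pi q_j)^2\,|V(z)|\ \ge\ (2\pi^2)^n|V(z)|\prod_{j=1}^nq_j^2 .
\]

Next we count preimages. Introduce the variables $p_l=\ue^{2\pi\ui\tau_l}$ and $p_l'=\ue^{-2\pi\ui\tau_l}$. Prescribing $Y'_j$ for $j=\pm1,\dots,\pm n$ gives $2n$ polynomial equations of degrees $|q_j|$, to which we add the $2n$ quadratic equations $p_lp_l'=1$. Complex values of $\tau$ provide local coordinates on the variety $\{p_lp_l'=1\}$, and in these coordinates the Jacobian of the first $2n$ equations is a nonzero multiple of $V$. A preimage with $V\ne0$ is therefore an isolated solution in $\C^{4n}$. By B\'ezout's inequality, there are at most $4^n\prod_{j=1}^nq_j^2$ of them.

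By the area formula, the law of $Y'$ restricted to $\mathcal G$ has, given $z^0$, a density at most $(2/\pi^2)^n(2n)^{3n}$. Integrate over $z^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fourier}]
Let $\Pi$ be the normalized restriction of $\nu$ to $\{t<|a|\le2t\}$, so that $\nu\ge2M^d\Pi$. Split off a compound Poisson noise with L\'evy measure $M^d\Pi$, and apply Lemma \ref{lem:plant} to the rest. For large $M$, we have $2n\le K/4$. Outside an event whose probability tends to $0$ as $M\to\infty$, the compound Poisson part has at least $2n$ points and
\[
w=w_0+\sum_{i=1}^Ka_i\delta_{x_i}+\sum_{l=1}^{2n}a_l'\delta_{z_l}.
\]
Condition on everything except the positions $X=(x_i)$ and $Z=(z_l)$. These are independent, and the $z_l$ are uniform on $\T^d$.

The observed frequencies lie in a set $\{0,\pm k_1,\dots,\pm k_n\}$ as in Lemma \ref{lem:mask}. The coefficient $\widehat w(0)$ is now fixed. Hence $\tilde s$ is a function of the vector $Y\in\C^n$ given by
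\[
Y_j=\sum_i\frac{a_i}{t}e_{-k_j}(x_i)+\sum_l\frac{a_l'}{t}e_{-k_j}(z_l).
\]
This vector lies in the polydisc $\mathcal D$ of radius $4K$. Given $X$, it is a translate of the vector $Y'$ of Lemma \ref{lem:mask}.

In Lemma \ref{lem:test}, take $\psi$ equal to the first coordinate on $[-1/4,1/4]^d$. The variables $\xi_i=\psi_{Q_i}(x_i)$ are independent and uniform on $[-1/4,1/4]$. Put $\tilde\xi_i(Y)=a_i^{-1}\ip{\Lop\tilde s-w_0}{\psi_{Q_i}}$ and $\delta=\ue^{-2}/16$. For $y\in\C^n$, let $E_y$ be the set of $X$ such that $|\xi_i-\tilde\xi_i(y)|\le\delta$ for at least $K/2$ indices $i$. For each fixed $y$,
\[
\Pr(X\in E_y)\le2^K(4\delta)^{K/2}=\ue^{-K}.
\]

Suppose that $\norm{s-\tilde s}_2<c\,tM^{d-\gamma}$. By Lemma \ref{lem:test}, the sum of $|\xi_i-\tilde\xi_i(Y)|^2$ over the cubes $Q_i$ that contain no $z_l$ is at most $Cc^2M^d$. For small $c$, this is at most $\delta^2K/4$. At most $K/4$ of these terms exceed $\delta^2$, and at most $K/4$ cubes were excluded. Thus $X\in E_Y$. By Lemma \ref{lem:mask} and Fubini's theorem,
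\[
\Pr(X\in E_Y)\le\frac14+(2n)^{3n}\int_{\mathcal D}\Pr(X\in E_y)\,\drm y\le\frac14+(2n)^{3n}(16\pi K^2)^n\ue^{-K}.
\]
For small $c$, the last term is at most $\ue^{-K/2}$. The theorem follows for $M\ge M_0$.
\end{proof}

\subsection{Low-pass Sampling}

A low-pass scheme observes the Nyquist samples of an ideally filtered version of $s$. Define
\[
\klow(\alpha)=\frac\theta d+\min\Big\{\frac1\alpha-\frac12,\ \frac\theta\alpha\Big\}.
\]
Then $\klow(\alpha)=\kappa(\alpha)$ exactly when $\theta\ge1-\alpha/2$, that is, when $2\gamma+\alpha\ge d+2$.

\begin{theorem}\label{thm:low}
Let $0<\alpha<2$.
\begin{enumerate}
\item[(i)] Assume $(U_\alpha)$. Low-pass schemes attain the exponent $\kappa(\alpha)$ if $\alpha>1$ and $\theta>1-\alpha/2$. They also attain it if $\theta>2\lfloor2/\alpha\rfloor-1$.
\item[(ii)] Assume $(U_\alpha)$. For every $\theta>0$, low-pass schemes attain all exponents smaller than $\min\{\klow(\alpha),\ \theta/d+1/(2\alpha)\}$.
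\item[(iii)] Assume $(L_\alpha)$. Low-pass schemes attain no exponent larger than $\klow(\alpha)$.
\end{enumerate}
In particular, for a stable-like noise with $\alpha\ge1$ or $\theta\le1/2$, the optimal exponent of low-pass schemes is $\klow(\alpha)$.
\end{theorem}

The lower bound uses a standard sampling inequality, whose short proof we include.

\begin{lemma}\label{lem:MZ}
There is an integer $C_0=C_0(d)$ with the following property. Let $M=C_0N$, and let $x_Q$ be any point of $Q$, for each $M$-cube $Q$. Then every trigonometric polynomial $f$ with frequencies $|k|\le N$ satisfies $\norm{f}_2^2\le4M^{-d}\sum_Q|f(x_Q)|^2$.
\end{lemma}

\begin{proof}
We have $f=f*(2N)^d\phi_{2N}$. By \eqref{eq:window}, $|f(x)-f(x_Q)|\le C(N/M)(|f|*\Psi)(x)$ for $x\in Q$, where $\Psi=N^d(1+N\operatorname{dist}(\cdot,0))^{-d-1}$ is bounded in $L_1$. For large $C_0$, Young's inequality gives $\norm{f-\sum_Qf(x_Q)1_Q}_2\le\norm{f}_2/2$.
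\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
\textbf{Step 1: the scheme.} For (i) and (ii), we may assume \eqref{eq:global}. Given $m$, let $M=\lfloor N/(2m+1)\rfloor$ and $\Xi=\{0<|\ell|_1\le2m\}$. Then $\Gamma(M,\Xi)\subset\{|k|\le N\}$. We keep the observed coefficients and use the $(M,m,\Xi)$-prediction for all $|k|>N$. The predictions are bounded in $k$, so they define $\tilde s\in L_2(\T^d)$. By \eqref{eq:size} and \eqref{eq:bessel},
\begin{equation}\label{eq:lowerr}
\norm{s-\tilde s}_2^2\le CM^{2d-2\gamma}\avg_y\sum_{\ell\ne0}|\ell|^{-2\gamma}|F_y(\ell)-\tilde F_y(\ell)|^2 .
\end{equation}
Each $\ell\neq0$ is a sum of $J=|\ell|_1$ signed unit vectors without cancellation, so \eqref{eq:point} holds with this $J$. Take $m=\lfloor2/\alpha\rfloor$. As in Proposition \ref{prop:predict}, the expectation of \eqref{eq:lowerr} is at most $CM^{-2d\kappa(\alpha)}\sum_{\ell\neq0}|\ell|^{4m-2-2\gamma}$. The series converges when $\theta>2m-1$. This proves the second part of (i).

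\textbf{Step 2: one impulse per window.} Now take $m=1$, whatever the value of $\alpha$. Then $|f_y|=|b_1|$ and $|\tilde F_y|$ are constant in $\ell$, so $|\tilde F_y|\le|b_1|+2\rho_y$. Fix $0<\vartheta<\min(\theta,1)$. By \eqref{eq:point},
\begin{equation}\label{eq:interp}
|f_y(\ell)-\tilde F_y(\ell)|\le\min\big\{2|b_1|+2\rho_y,\ 4|\ell|_1\rho_y\big\}\le2\rho_y+C|b_1|^{1-\vartheta}(|\ell|\rho_y)^\vartheta .
\end{equation}
Put $\bar b=1+|b_1|/\eta$, $\bar T=1+T_y/\eta$ and
\[
W_y=1+\frac1\eta\Big(\max_\Xi|S_y|+\ue^{-M}+\Big(\sum_{\ell\ne0}|\ell|^{-2\gamma}|S_y(\ell)|^2\Big)^{1/2}\Big).
\]
Then $\rho_y\le\eta W_y\bar T$. The variable $W_y$ is independent of $P_y$, and $\E W_y^2\le C$ by \eqref{eq:S}.

We have $\bar b\,\bar T\le P_y$ by the definition of $P_y$, and $\bar T\le3P_y^{1/2}$ by Lemma \ref{lem:trim}. Let $\omega=\max(1-\vartheta,1/2)$. Then $\bar b^{1-\vartheta}\bar T^\vartheta\le3P_y^\omega$. Indeed, for $\vartheta\le1/2$ the left side is at most $(\bar b\,\bar T)^{1-\vartheta}$, and for $\vartheta>1/2$ we write it as $(\bar b\,\bar T)^{1-\vartheta}\bar T^{2\vartheta-1}$. With \eqref{eq:point} and \eqref{eq:interp}, we obtain
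\[
|F_y(\ell)-\tilde F_y(\ell)|\le|S_y(\ell)|+C\eta|\ell|^\vartheta W_yP_y^\omega .
\]
Since $\vartheta<\theta$, inequality \eqref{eq:lowerr} becomes
\[
\norm{s-\tilde s}_2^2\le CM^{-2d\kappa(\alpha)}\avg_y(W_yP_y^\omega)^2 .
\]
Let $0<p\le2$ with $p\omega<\alpha$. Then $\E(W_yP_y^\omega)^p\le C$ by Lemma \ref{lem:trim}. The function $x\mapsto x^{p/2}$ is subadditive and the grid has $(2M)^d$ points, so
\[
\E\norm{s-\tilde s}_2^p\le CM^{-pd\kappa(\alpha)}M^{d(1-p/2)} .
\]
The scheme therefore attains the exponent $\kappa(\alpha)+1/2-1/p=\theta/d+1/\alpha-1/p$. If $\alpha>1$ and $\theta>1-\alpha/2$, we can take $\vartheta>1-\alpha/2$ and $p=2$, which completes (i). In general, $1/p$ can be taken arbitrarily close to $\max\{1/2,\ (1-\theta)/\alpha,\ 1/(2\alpha)\}$, which gives (ii).

\textbf{Step 3: the lower bound.} By Theorem \ref{thm:adaptive}, it remains to exclude the exponents larger than $\theta/d+\theta/\alpha$. We show that a small displacement of a large jump can be compensated by the amplitudes of small jumps. Assume that $(L_\alpha)$ holds on $(0,t_0)$, and let
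\[
M=C_0N,\qquad\lambda=2M^d\log(M^d),\qquad t=c_1\lambda^{-1/\alpha}.
\]
Fix a real $g\in C_c^\infty((1,2))$ with $\int g^2=1$, and let $\Pi$ have the density $t^{-1}g(\cdot/t)^2$. For small $c_1$ and large $N$, we have $\nu\ge\lambda\Pi+\nu_0$, where $\nu_0\neq0$ is the restriction of $\nu$ to $[t_0/2,t_0)$. Split off the two corresponding compound Poisson noises. The first has a point in every $M$-cube with probability at least $1-M^{-d}$. The second has a point with a fixed probability $p_0>0$. When both events occur, we can write
\[
w=w_0+a\delta_x+t\sum_Qu_Q\delta_{x_Q},\qquad x_Q\in Q,\quad t_0/2\le a<t_0 .
\]
Condition on everything except $x$ and $u=(u_Q)$. These are independent, $x$ is uniform on $\T^d$, and $u$ has the density $\prod_Qg(u_Q)^2$.

Let $M'=\lceil C_1N/t\rceil$ and $\zeta=(1/M',0,\dots,0)$, where $C_1\geq C_0$ is a large constant. For a real trigonometric polynomial $f$ with frequencies $|k|\le N$, Lemma \ref{lem:MZ} gives
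\[
|f(x+\zeta)-f(x)|\le C\frac{N^{1+d/2}}{M'}\norm{f}_2\le\frac{Ct}{C_1}\Big(\sum_Q|f(x_Q)|^2\Big)^{1/2}.
\]
By duality, there is a real vector $v=v(x)$ with $|v|_2\le C/C_1$ such that
\[
\Delta=a\delta_{x+\zeta}-a\delta_x+t\sum_Qv_Q\delta_{x_Q}
\]
annihilates all these polynomials. The parameters $(x,u)$ and $(x+\zeta,u+v)$ thus produce the same observations.

The corresponding signals are far apart. Indeed, let $\psi$ be as in Lemma \ref{lem:test}, with $|\psi|\le\psi(0)=1$. The function $\psi(M'(\cdot-x))$ vanishes at $x+\zeta$, and its support meets at most $2^d$ of the $M$-cubes. Its pairing with $\Delta$ therefore has modulus at least $a-2^dt|v|_2\ge t_0/4$ for large $N$. Lemma \ref{lem:test} at scale $M'$, after a translation, gives $\norm{\Lop^{-1}\Delta}_2>2\varepsilon$ with $\varepsilon=c(M')^{-\theta}$. So the error cannot be at most $\varepsilon$ for both parameters.

On the other hand, the laws of $u$ and $u+v$ are close. Since $\int gg'=0$, the $L_2$ distance between the square roots of their densities is at most $\norm{g'}_2|v|_2$. This also bounds their total variation distance, which is therefore at most $1/2$ for large $C_1$. Let $\pi(x)$ be the probability, given $x$, that the error is at most $\varepsilon$. We have shown that $\pi(x)+\pi(x+\zeta)\le3/2$, so $\int\pi\le3/4$. Consequently,
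\[
\Pr\big(\norm{s-\tilde s}_2>\varepsilon\big)\ge\frac{p_0}{4}(1-M^{-d}),\qquad\varepsilon\asymp n^{-\theta/d-\theta/\alpha}(\log n)^{-\theta/\alpha}.
\]
This proves (iii). The last assertion of the theorem holds because $\klow(\alpha)\le\theta/d+1/(2\alpha)$ when $\alpha\ge1$ or $\theta\le1/2$.
\end{proof}

\section{Discussion}\label{sec:disc}

Table \ref{tab:summary} collects the optimal exponents. Its first line is classical and is included for comparison. A noise with finite nonzero variance has the covariance of a Gaussian white noise, so the Karhunen--Lo\`eve theorem limits all linear methods to a root mean square error of order $n^{-\theta/d}$. By Theorem \ref{thm:low}(ii), nonlinear reconstruction from the lowest frequencies has a larger exponent than $\theta/d$ for every noise with $\beta<2$.

\begin{table}[ht]
\centering
\begin{tabular}{llcc}
\hline
Schemes & Noise & Exponent & $d=\gamma=1$\\
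\hline
linear (mean square) & finite variance & $\theta/d$ & $1/2$\\
Fourier & arbitrary & $\kappa(\beta)$ & $1/\beta$\\
adaptive & stable-like & $\kappa(\alpha)$ & $1/\alpha$\\
low-pass & stable-like, $\alpha\ge1$ or $\theta\le\frac12$ & $\klow(\alpha)$ & $\min\{\frac1\alpha,\frac{1+\alpha}{2\alpha}\}$\\
\hline
\end{tabular}
\caption{Optimal exponents for the reconstruction of $s=\Lop^{-1}w$ in $L_2(\T^d)$. The last column is the case of L\'evy processes.}
\label{tab:summary}
\end{table}

The exponent $\kappa(\beta)$ is the one found in \cite{FUW20} for the best $n$-term wavelet approximation. In that sense, nothing is lost by fixing the measurements before seeing the signal. The situation is better than in the worst case. On the unit ball of $B^\tau_{1,\infty}$, Siegel \cite[Theorem 2]{Siegel} proved that Fourier samples lose a power of $\log n$ in $L_2$ against general linear measurements. Corollary \ref{cor:order} shows that there is no such loss for stable-like processes.

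Our observations are exact, and we have not tried to make the constants small or the fits \eqref{eq:fit} efficient. The universal pattern of Theorem \ref{thm:upper} contains very high frequencies, where measurement errors would be strongly amplified. The low-pass scheme is more robust. When $\theta>2\lfloor2/\alpha\rfloor-1$, a perturbation of the samples with $\ell_2$ norm $\delta$ adds at most $C\delta$ to the error bound. Indeed, it affects the predictions only through \eqref{eq:rho}, and Parseval's identity on the grid bounds its contribution to \eqref{eq:lowerr} by $C\delta^2$.

Two questions remain open. First, when $\alpha<1$ and $1/2<\theta\le2\lfloor2/\alpha\rfloor-1$, the bounds in Theorem \ref{thm:low} do not match. We expect clusters of several large jumps, of the kind studied in \cite{BGY}, to determine the low-pass exponent in part of this range. Second, for L\'evy measures that do not satisfy a condition $(L_\alpha)$, our lower bound concerns frequencies that are fixed in advance. We do not believe that this restriction is needed.

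\begin{conjecture}
For every L\'evy white noise, the optimal exponent remains $\kappa(\beta)$ when each frequency may be chosen after the previous Fourier coefficients have been observed.
\end{conjecture}

\end{document}
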